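\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{palatino}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{{\bf Quasilinear elliptic equations in $\RN$\\ via scaling and direct minimization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Azzollini, d'Avenia and Pomponio that
\[
-\nabla\cdot\left[\phi'(|\nabla u|^2)\nabla u\right]+|u|^{\alpha-2}u=|u|^{s-2}u\quad\hbox{in }\RN
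\]
has a nontrivial non-negative radial solution vanishing at infinity, when $\phi(t)$ is comparable to $\min\{t^{p/2},t^{q/2}\}$. Each term of the action is homogeneous under the rescaling $\sigma u(x/\sigma)$, and this reduces the problem to a direct minimization. The proof uses neither Orlicz-Sobolev spaces nor the Mountain Pass Theorem, and on the exponents it requires only $1<p<\min\{q,N\}$ and $1<\alpha<s<p^*$. A separate argument recovers their multiplicity result.
\end{abstract}

\section{Introduction}

The subject of this note is the problem
\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{
\begin{array}{l}
-\nabla\cdot\left[\phi'(|\nabla u|^2)\nabla u\right]+|u|^{\alpha-2}u=|u|^{s-2}u,\qquad x\in\RN,\\[2pt]
u(x)\to0\quad\hbox{as }|x|\to\infty,
\end{array}
\right.
\end{equation}
where $N\ge2$ and the energy density $\phi(|\nabla u|^2)$ grows with exponent $q$ for small gradients and with exponent $p<q$ for large ones. Its action is
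\[
I(u)=\underbrace{\frac12\irn\phi(|\nabla u|^2)}_{A_1(u)}
+\underbrace{\frac1\alpha\irn|u|^\alpha}_{A_2(u)}
-\underbrace{\frac1s\irn|u|^s}_{B(u)}.
\]

Azzollini, d'Avenia and Pomponio \cite{ADP} solved \eqref{P} by building an Orlicz-Sobolev space $\W$, proving reflexivity, density and embedding theorems for it, and checking the Palais-Smale condition needed in the Mountain Pass Theorem. Azzollini \cite{A1} treated Berestycki-Lions nonlinearities in the same space, for a smaller range of $\alpha$, by a mountain pass argument with an added dilation variable. Alves, Figueiredo and Santos \cite{AFS} also use the mountain pass method in an Orlicz-Sobolev space, with a zero order term modelled on $\phi$. Equations of this type are further studied in \cite{A2,SS}, two papers that we have not been able to consult.

The familiar deformations $\sigma u$ and $u(\cdot/\sigma)$ change the argument of $\phi$, which is not homogeneous. The deformation
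\[
u^\sigma(x)=\sigma u(x/\sigma),\qquad\sigma>0,
\]
preserves the values of the gradient. Hence, whatever $\phi$ is,
\begin{equation}\label{scal}
I(u^\sigma)=\sigma^NA_1(u)+\sigma^{N+\alpha}A_2(u)-\sigma^{N+s}B(u).
\end{equation}
We obtain a solution by minimizing $J(u)=\max_\sigma I(u^\sigma)$. As $J$ is scale invariant, we may impose $B=1$ along a minimizing sequence. This one normalization both bounds the sequence and keeps its limit away from zero. No norm adapted to $\phi$ is needed.

The rescaling is not new. Ruiz and Siciliano \cite{RS} used it for a modified Schr\"odinger equation. The work closest in method is that of Bieganowski, Ikoma and Mederski \cite{BIM} on the Born-Infeld equation. They minimize the action over the set where $\frac{d}{d\sigma}I(u^\sigma)|_{\sigma=1}=0$, using a profile decomposition. Maximizing along curves and then minimizing is Nehari's scheme, and the comparison in Proposition \ref{pr:EL} is the usual one in that context (see \cite{SW}). Lemma \ref{le:rad} is a variant of the radial lemma of Strauss \cite{Str}. Our contribution is to show that these ideas make the machinery of \cite{ADP} unnecessary for \eqref{P}.

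Let $\phi:[0,\infty)\to[0,\infty)$ be continuous, and $C^1$ on $(0,\infty)$. For $1<p<q$ and constants $c,C>0$, the hypotheses of \cite{ADP} read:
\begin{enumerate}[label=($\Phi$\arabic*),ref=$\Phi$\arabic*]
\item\label{f1} $\phi(0)=0$;
\item\label{f2} $\phi(t)\ge c\min\{t^{p/2},t^{q/2}\}$ for $t\ge0$;
\item\label{f3} $\phi(t)\le C\min\{t^{p/2},t^{q/2}\}$ for $t\ge0$;
\item\label{f4} $2t\phi'(t)\le s\mu\,\phi(t)$ for $t>0$, with some $\mu\in(0,1)$;
\item\label{f5} $t\mapsto\phi(t^2)$ is strictly convex.
\end{enumerate}
By a \emph{solution} of \eqref{P} we mean a function $u\in W^{1,p}_{\rm loc}(\RN)$ that vanishes at infinity, has $A_1(u)$, $A_2(u)$, $B(u)$ finite, and satisfies
\[
I'(u)[v]:=\irn\Big(\phi'(|\nabla u|^2)\nabla u\cdot\nabla v+|u|^{\alpha-2}uv-|u|^{s-2}uv\Big)=0
\]
for all $v\in C_c^\infty(\RN)$. With $p^*=pN/(N-p)$, the results are as follows.

\begin{theorem}\label{main}
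Let $1<p<\min\{q,N\}$ and $1<\alpha<s<p^*$, and assume \eqref{f1}, \eqref{f2}, \eqref{f3} and \eqref{f5}. Then \eqref{P} has a nontrivial non-negative radially symmetric solution.
\end{theorem}

\begin{theorem}\label{many}
If \eqref{f4} holds as well, then \eqref{P} has infinitely many radially symmetric solutions.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite{ADP}, which assumes in addition \eqref{f4}, $q<\min\{N,s\}$ and $\alpha\le p^*q'/p'$. Likewise, Theorem \ref{many} contains the multiplicity theorem of \cite{ADP}. Remark \ref{re:W} shows that our solutions lie in the space used there.
\end{remark}

\begin{remark}
Formula \eqref{scal} relies on the pure powers in \eqref{P}. We do not treat the more general right-hand sides mentioned in a remark of \cite{ADP}.
\end{remark}

Section \ref{se:set} establishes compactness for radial functions of bounded energy. Section \ref{se:ex} proves Theorem \ref{main} and then, independently, Theorem \ref{many}.

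\subsection*{Notation}
\begin{itemize}
\item $B_R$ is the ball of radius $R$ about the origin, and $|\Omega|$ is the measure of $\Omega$.
\item $\|\cdot\|_\tau$ is the norm of $L^\tau(\RN)$, and $\tau'=\tau/(\tau-1)$.
\item $A=A_1+A_2$ and $G(\xi)=\frac12\phi(|\xi|^2)$, so that $\nabla G(\xi)=\phi'(|\xi|^2)\xi$. This is read as $0$ at $\xi=0$.
\item The positive constants $c,C$ may change from line to line.
\end{itemize}

\section{The functional setting}\label{se:set}

The hypotheses of Theorem \ref{main} are in force from here on. The function $t\mapsto\phi(t^2)$ is convex, non-negative and zero at $0$, hence nondecreasing. So $G$ is convex, and by \eqref{f3} it is differentiable also at the origin. Convexity gives $|\nabla G(\xi)||\xi|=\nabla G(\xi)\cdot\xi\le G(2\xi)$. Therefore \eqref{f2} and \eqref{f3} yield
\begin{equation}\label{G}
\max\{|\xi|,|\xi|^p\}\le1+CG(\xi),\qquad|\nabla G(\xi)|\le C|\xi|^{p-1}.
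\end{equation}

\begin{definition}
$X$ is the set of radial functions $u\in W^{1,p}_{\rm loc}(\RN)$ with $A(u)<\infty$, and $X_M=\{u\in X\mid A(u)\le M\}$.
\end{definition}

We identify $u\in X$ with its profile $u(r)$, which is locally absolutely continuous for $r>0$.

\begin{lemma}\label{le:rad}
For all $u\in X$, $0<\delta\le1$ and $r>0$,
\[
|u(r)|\le\delta+C\delta^{-\alpha}A(u)\,r^{1-N}.
\]
\end{lemma}

\begin{proof}
Suppose that $|u(r)|>\delta$. Since $u\in L^\alpha(\RN)$, there is a first $R>r$ with $|u(R)|=\delta$. On $\Omega=\{r<|x|<R\}$ we have $|u|>\delta$, so $|\Omega|\le\alpha\delta^{-\alpha}A_2(u)$. By \eqref{G},
\[
|u(r)|-\delta\le\int_r^R|u'|\,d\rho\le Cr^{1-N}\int_\Omega|\nabla u|\le Cr^{1-N}\big(|\Omega|+A_1(u)\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:comp}
Every $u\in X$ belongs to $L^s(\RN)$ and vanishes at infinity. Every sequence $\{u_n\}_n\subset X_M$ has a subsequence that converges in $L^s(\RN)$ to some $u\in X_M$, with
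\begin{equation}\label{lsc}
A_i(u)\le\liminf_nA_i(u_n),\qquad i=1,2.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{le:rad}, $\eta(R):=\sup\{|u(r)|\mid u\in X_M,\ r\ge R\}$ tends to $0$ as $R\to\infty$. Moreover
\begin{equation}\label{tail}
\int_{|x|>R}|u|^s\le\alpha M\eta(R)^{s-\alpha}\qquad\hbox{for all }u\in X_M.
\end{equation}
For $u\in X_M$, the norm $\|\nabla u\|_{L^p(B_R)}$ is bounded by \eqref{G}, and $\|u\|_{L^1(B_R)}$ is bounded by H\"older's inequality. By the Poincar\'e-Wirtinger inequality, $X_M$ is bounded in $W^{1,p}(B_R)$. This space embeds compactly in $L^s(B_R)$, because $s<p^*$ (Rellich-Kondrachov). The first assertion follows.

A diagonal subsequence of $\{u_n\}_n$ converges to a radial function $u$, weakly in $W^{1,p}(B_R)$ and strongly in $L^s(B_R)\subset L^\alpha(B_R)$, for every $R$. Since $G$ is convex, $\int_{B_R}G(\nabla\,\cdot\,)$ is weakly lower semicontinuous. Hence $\int_{B_R}G(\nabla u)\le\liminf_nA_1(u_n)$, and also $\frac1\alpha\int_{B_R}|u|^\alpha\le\liminf_nA_2(u_n)$. Letting $R\to\infty$ gives \eqref{lsc}, so $u\in X_M$. Now \eqref{tail} turns the local convergence into convergence in $L^s(\RN)$.
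\end{proof}

Let $u\in X$ and let $v\in C_c^\infty(\RN)$ be radial. By \eqref{G} and dominated convergence on the support of $v$, we have $u+tv\in X$, and $A_1$, $A_2$, $B$ can be differentiated along $u+tv$ under the integral sign. In particular $\frac{d}{dt}I(u+tv)|_{t=0}=I'(u)[v]$.

\begin{lemma}\label{le:sym}
If $u\in X$ and $I'(u)[v]=0$ for all radial $v\in C_c^\infty(\RN)$, then $u$ solves \eqref{P}.
\end{lemma}

\begin{proof}
Let $v\in C_c^\infty(\RN)$. As $u$ is radial, $I'(u)[v]$ does not change when $v$ is composed with a rotation. By Fubini's theorem it does not change when $v$ is replaced by its average over all rotations, which is a radial test function. So $I'(u)[v]=0$. Proposition \ref{pr:comp} gives the decay of $u$ and $B(u)<\infty$.
\end{proof}

\section{Existence and multiplicity of solutions}\label{se:ex}

Let $u\in X\setminus\{0\}$. By \eqref{scal}, the derivative of $\sigma\mapsto I(u^\sigma)$ has the sign of
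\[
NA_1(u)\,\sigma^{-s}+(N+\alpha)A_2(u)\,\sigma^{\alpha-s}-(N+s)B(u),
\]
which decreases strictly from $+\infty$ to a negative limit. Thus $\sigma\mapsto I(u^\sigma)$ has a unique maximum point $\sigma(u)$. A strict change of sign persists under small changes of the coefficients, so $\sigma(u)$ depends continuously on the three numbers $A_1(u)$, $A_2(u)$, $B(u)$. Set
\[
J(u)=\max_{\sigma>0}I(u^\sigma)>0,\qquad m=\inf_{X\setminus\{0\}}J.
\]
Since $(u^\sigma)^\tau=u^{\sigma\tau}$ and $|\nabla|u||=|\nabla u|$ a.e., we have $J(u^\sigma)=J(u)=J(|u|)$.

\begin{proposition}\label{pr:min}
There is $u\in X\setminus\{0\}$ with $u\ge0$, $J(u)=m$ and $\sigma(u)=1$.
\end{proposition}

\begin{proof}
By the invariances of $J$, we can choose a minimizing sequence with $u_n\ge0$ and $B(u_n)=1$. Then
\[
A(u_n)=I(u_n)+1\le J(u_n)+1
\]
is bounded. Proposition \ref{pr:comp} gives a limit $u\in X$ that satisfies $u\ge0$, $B(u)=1$ and \eqref{lsc}. By \eqref{scal}, for every $\sigma>0$,
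\[
I(u^\sigma)\le\liminf_nI(u_n^\sigma)\le\lim_nJ(u_n)=m.
\]
So $J(u)=m$. Finally, replace $u$ by $u^{\sigma(u)}$.
\end{proof}

\begin{proposition}\label{pr:EL}
If $J(u)=m$ and $\sigma(u)=1$, then $I'(u)[v]=0$ for every radial $v\in C_c^\infty(\RN)$.
\end{proposition}

\begin{proof}
For small $|t|$ we have $u+tv\in X\setminus\{0\}$, and $\sigma_t:=\sigma(u+tv)\to1$ as $t\to0$. Since
\[
I\big((u+tv)^{\sigma_t}\big)=J(u+tv)\ge J(u)\ge I(u^{\sigma_t}),
\]
formula \eqref{scal} gives
\begin{align*}
0&\le\sigma_t^N\big[A_1(u+tv)-A_1(u)\big]+\sigma_t^{N+\alpha}\big[A_2(u+tv)-A_2(u)\big]\\
&\qquad-\sigma_t^{N+s}\big[B(u+tv)-B(u)\big]\\
&=t\,I'(u)[v]+o(t).
\end{align*}
As $t$ may have either sign, $I'(u)[v]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function given by Proposition \ref{pr:min} is nontrivial, non-negative and radial. It solves \eqref{P} by Proposition \ref{pr:EL} and Lemma \ref{le:sym}.
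\end{proof}

\begin{remark}\label{re:W}
In \cite{ADP}, $\W$ is the completion of $C_c^\infty(\RN)$ in the norm $\|u\|_\alpha+\|\nabla u\|_{L^p+L^q}$, and solutions are found in the closure $\W_r$ of the radial test functions. We check that $X\subset\W_r$.

For $u\in X$ let $u_\delta={\rm sign}(u)(|u|-\delta)^+$. This function has compact support and lies in $W^{1,p}\cap L^\alpha$, so radial mollification shows that $u_\delta\in\W_r$. Moreover $|u-u_\delta|=\min\{|u|,\delta\}$ and $\nabla(u-u_\delta)=\mathbf 1_{\{0<|u|\le\delta\}}\nabla u$. By \eqref{f2}, $\nabla u$ is in $L^p$ on $\{|\nabla u|>1\}$ and in $L^q$ on the complement. Dominated convergence now gives $u_\delta\to u$ in the norm of $\W$ as $\delta\to0$.

Test functions are dense in $\W$, so our solutions are also critical points of $I$ in the sense of \cite{ADP}.
\end{remark}

\subsection{Infinitely many solutions}

We now assume \eqref{f4} too. Proposition \ref{pr:comp} lets us work in a Lebesgue space, by means of the dual action of Clarke and Ekeland \cite{CE} and Toland \cite{T}. We use the symmetric Mountain Pass Theorem in the following form \cite[Theorem 9.12]{R}.

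\begin{theorem}\label{th:R}
Let $E$ be an infinite dimensional Banach space, and let $\Psi\in C^1(E,\R)$ be even, vanish at $0$ and satisfy the Palais-Smale condition. Suppose that $\Psi$ has a positive infimum on some sphere about $0$, and that on each finite dimensional subspace $\Psi\le0$ outside a bounded set. Then $\Psi$ has an unbounded sequence of critical values.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{many}]
Put $\beta=\min\{p,\alpha\}>1$ and $\gamma=\max\{\alpha,s\mu\}\in(1,s)$. By \eqref{f4}, $\phi(t)/t^{s\mu/2}$ is nonincreasing. Together with \eqref{f2} and \eqref{f3}, this gives
\begin{equation}\label{hom}
c\,t^\beta A(u)\le A(tu)\le t^\gamma A(u)\qquad\hbox{for }u\in X,\ t\ge1.
\end{equation}
By Proposition \ref{pr:comp}, $A$ has a positive infimum on $\{u\in X\mid\|u\|_s=1\}$. Hence $A(u)\ge c\|u\|_s^\beta$ whenever $\|u\|_s\ge1$.

Let $E$ be the space of radial functions in $L^{s'}(\RN)$. For $w\in E$ set
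\[
A^*(w)=\sup_{u\in X}\Big(\irn wu-A(u)\Big),\qquad\Psi(w)=\frac1{s'}\|w\|_{s'}^{s'}-A^*(w).
\]
Only those $u$ with $A(u)\le\|w\|_{s'}\|u\|_s$ matter in the supremum. When $w$ ranges over a bounded set, they all lie in a fixed $X_M$, because $\beta>1$. By Proposition \ref{pr:comp} and the strict convexity of $A$, the supremum is attained at a unique point $Kw$, and $K$ sends bounded sets to relatively compact subsets of $L^s(\RN)$.

If $w_n\to w$, then by \eqref{lsc} every limit point of $\{Kw_n\}_n$ is a maximizer for $w$. So $K$ is continuous. The inequalities
\[
\irn h\,Kw\le A^*(w+h)-A^*(w)\le\irn h\,K(w+h)
\]
then show that $A^*$ is $C^1$ with derivative $K$. Thus $\Psi$ is an even $C^1$ functional with $\Psi(0)=0$, and $\Psi'(w)$ is represented by the radial function $|w|^{s'-2}w-Kw\in L^s(\RN)$.

For $t\ge1$, use $t^{\gamma'-1}Kw$ as a competitor for $A^*(tw)$. By \eqref{hom} we get the first inequality below, and differentiating it at $t=1$ gives the second:
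\begin{equation}\label{AR}
A^*(tw)\ge t^{\gamma'}A^*(w),\qquad\irn w\,Kw\ge\gamma'A^*(w).
\end{equation}
Also $A^*(w)>0$ for $w\ne0$. Indeed, some radial test function $v$ has $\irn wv>0$, and $A(tv)=o(t)$ as $t\to0$. It follows from \eqref{AR} that $A^*(w)\le C\|w\|_{s'}^{\gamma'}$ for $\|w\|_{s'}\le1$. On each finite dimensional subspace it also follows that $A^*(w)\ge c\|w\|_{s'}^{\gamma'}$ for $\|w\|_{s'}\ge1$. Since $\gamma'>s'$, both geometric conditions of Theorem \ref{th:R} hold.

Let $\{w_n\}_n$ be a Palais-Smale sequence. It is bounded, because \eqref{AR} gives
\[
\Psi(w_n)-\frac1{\gamma'}\Psi'(w_n)[w_n]\ge\Big(\frac1{s'}-\frac1{\gamma'}\Big)\|w_n\|_{s'}^{s'}.
\]
Along a subsequence, $|w_n|^{s'-2}w_n=Kw_n+o(1)$ therefore converges in $L^s(\RN)$, and so $w_n$ converges in $E$.

By Theorem \ref{th:R}, $\Psi$ has infinitely many critical points $w$. For each of them, $u=Kw\in X$ satisfies $w=|u|^{s-2}u$, so distinct $w$ give distinct $u$. For every radial test function $v$, the map $t\mapsto A(u+tv)-t\irn wv$ has a minimum at $t=0$, whence $I'(u)[v]=0$. By Lemma \ref{le:sym}, $u$ solves \eqref{P}.
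\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} C.O. Alves, G.M. Figueiredo, J.A. Santos, \emph{Strauss and Lions type results for a class of Orlicz-Sobolev spaces and applications}, Topol. Methods Nonlinear Anal. {\bf 44} (2014), 435--456; arXiv:1304.3736.

\bibitem{A1} A. Azzollini, \emph{On a functional satisfying a weak Palais-Smale condition}, Discrete Contin. Dyn. Syst. {\bf 34} (2014), 1829--1840; arXiv:1302.2740.

\bibitem{A2} A. Azzollini, \emph{Minimum action solutions for a quasilinear equation}, J. Lond. Math. Soc. {\bf 92} (2015), 583--595.

\bibitem{ADP} A. Azzollini, P. d'Avenia, A. Pomponio, \emph{Quasilinear elliptic equations in $\RN$ via variational methods and Orlicz-Sobolev embeddings}, Calc. Var. Partial Differential Equations {\bf 49} (2014), 197--213; arXiv:1207.2303.

\bibitem{BIM} B. Bieganowski, N. Ikoma, J. Mederski, \emph{Ground state solutions to the nonlinear Born-Infeld problem}, arXiv:2512.19566.

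\bibitem{CE} F.H. Clarke, I. Ekeland, \emph{Hamiltonian trajectories having prescribed minimal period}, Comm. Pure Appl. Math. {\bf 33} (1980), 103--116.

\bibitem{R} P.H. Rabinowitz, \emph{Minimax methods in critical point theory with applications to differential equations}, CBMS Regional Conf. Ser. in Math. {\bf 65}, Amer. Math. Soc., Providence, 1986.

\bibitem{RS} D. Ruiz, G. Siciliano, \emph{Existence of ground states for a modified nonlinear Schr\"odinger equation}, Nonlinearity {\bf 23} (2010), 1221--1233.

\bibitem{SS} J.A. Santos, S.H.M. Soares, \emph{Radial solutions of quasilinear equations in Orlicz-Sobolev type spaces}, J. Math. Anal. Appl. {\bf 428} (2015), 1035--1053.

\bibitem{Str} W.A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. {\bf 55} (1977), 149--162.

\bibitem{SW} A. Szulkin, T. Weth, \emph{The method of Nehari manifold}, in Handbook of nonconvex analysis and applications, Int. Press, Somerville, 2010, 597--632.

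\bibitem{T} J.F. Toland, \emph{A duality principle for non-convex optimisation and the calculus of variations}, Arch. Rational Mech. Anal. {\bf 71} (1979), 41--61.

\end{thebibliography}

\end{document}
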